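# Dean's chain condition holds for lattices generated by primes, and fails after one relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeMeo and Freese proved that no free lattice contains an infinite strictly ascending chain of copies of $\mathbf{FL}(3)$, and Lupini proved this for free lattices of every finite rank. We prove it for every finitely generated sublattice of a free lattice that is generated both by its join prime elements and by its meet prime elements. This includes the lattice freely generated by any finite ordered set, and the ambient lattice may be any lattice with finitely many defining relations.

The statement does not extend to all finitely generated lattices: $\mathbf{FL}(3)$ contains an infinite strictly ascending chain of copies of $\langle x,y,z\mid z\le x\vee y\rangle$. More generally, adjoin finitely many generators with prescribed upper bounds to a free lattice of finite rank. Copies of the resulting lattice form such a chain in a free lattice exactly when a finite directed graph, read off the canonical forms of the bounds, has a cycle.

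## 1. The problem, earlier work, and the theorems

Write $\mathbf{FL}(X)$ for the free lattice on a set $X$, and $\langle S\rangle$ for the sublattice generated by $S$. Given a lattice $K$, a *$K$-chain* in a lattice $L$ is an infinite sequence $L_0\subsetneq L_1\subsetneq\cdots$ of sublattices of $L$, its *links*, each isomorphic to $K$.

R. A. Dean asked whether a free lattice can contain an $\mathbf{FL}(3)$-chain. DeMeo and Freese [DF, Theorem H] proved that it cannot. Lupini [L, Theorem 1.1] proved more: the free sublattices of bounded finite rank in a free lattice satisfy the ascending chain condition.

Both papers also construct a strictly ascending chain of $3$-generated sublattices of $\mathbf{FL}(3)$. The computations in [DF] indicate that its links are finite and of growing size, so it gives no example of a $K$-chain. DeMeo and Freese ask for which $3$-generated $K$ there is one [DF, Section 11, (1)]. The natural strengthening of their theorem would be a positive answer to the following.

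> **Question.** Is it true, for every finitely generated lattice $K$, that no free lattice contains a $K$-chain?

We prove this for a class of lattices much wider than the free ones, disprove it in general, and find the exact boundary in a family that contains the free lattices of finite rank.

Call a lattice *finitely related* if it has a presentation with any number of generators and finitely many relations. All free lattices and all finitely presented lattices are finitely related.

**Theorem A.** *Let $K$ be a finitely generated sublattice of a free lattice. Suppose that $K$ is generated by its join prime elements, and also by its meet prime elements. Then no finitely related lattice contains a $K$-chain.*

**Corollary A1.** *Let $n$ be finite. In a finitely related lattice, the sublattices freely generated by ordered sets of at most $n$ elements satisfy the ascending chain condition.*

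Lupini's theorem is the case in which the ordered sets are antichains and the ambient lattice is free.

For the second theorem, let $X$ be finite and nonempty, let $\mathbf w=(w_1,\dots,w_k)$ be elements of $\mathbf{FL}(X)$, $k\ge0$, and put
$$K(\mathbf w)=\langle X,\ g_1,\dots,g_k\mid g_1\le w_1,\ \dots,\ g_k\le w_k\rangle .$$
A *subjoinand* of $w\in\mathbf{FL}(X)$ is a child of a join node, at any depth, in the tree of the canonical form of $w$. Let $\Gamma(\mathbf w)$ be the directed graph on $\{1,\dots,k\}$ with an arrow $j\to l$ when some subjoinand of $w_j$ lies strictly below $w_l$. Loops are allowed and count as cycles.

**Theorem B.** *If $\Gamma(\mathbf w)$ has a directed cycle, then $\mathbf{FL}(|X|+k)$ contains a $K(\mathbf w)$-chain. If it has none, then no finitely related lattice contains a $K(\mathbf w)$-chain.*

**Corollary B1.** *For every $n\ge3$, the lattice $\mathbf{FL}(n)$ contains an infinite strictly ascending chain of copies of*
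$$D_n=\langle x_1,\dots,x_n\mid x_n\le x_1\vee\dots\vee x_{n-1}\rangle .$$

So the Question has a negative answer, already for three generators. This is the least possible number, since $2$-generated lattices are finite.

The corollary also shows that the earlier theorems are sharp. In a free lattice, $n$ elements generate freely exactly when none lies below the join of the others or above their meet [FJN, Corollary 1.13]. The generators of $D_n$ satisfy all but one of these $2n$ conditions, by Lemma 5.1. They are also meet prime, so $D_3$ and its dual show that neither generation hypothesis can be dropped from Theorem A.

### 1.1. The shape of the proofs

1. *The union of a chain embeds in $K$.* Its image is a proper sublattice $U$, and there are embeddings $\Theta_i\colon K\to U$ that converge to the identity on $U$.
2. *Prime generators are forced into $U$.* If join primes generate $K$, then in the limit the $\Theta_i$ lie above the identity. With the dual statement this gives $U=K$, and Theorem A follows.
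3. *A cycle lets generators move.* Each $g_j$ on the cycle can be replaced by a strictly smaller element without creating a new relation. The replacement can be chosen so large that the substitution fixes all earlier replacements. This gives a chain.
4. *Without a cycle, they cannot move.* Among the generators outside $U$, a suitable sink of the graph yields a contradiction.

### 1.2. What is new and what is borrowed

The idea of reading a chain as a sequence of self-embeddings, and of comparing these with the identity, comes from [DF, Theorem C and Section 7]. We replace the complexity bound used there by a classical finite quotient argument, which goes back to McKinsey [M]. Lemma 3.4(a) adapts [FJN, Lemma 9.13] and [DF, Lemma 6.11] to lattices that need not be free. Lemma 2.3 is Whitman's induction. The elements $\varepsilon_j,\delta_j$ of Section 6 are two steps of the ladder recursion of [DF, Theorem 4.5] and [L, Theorem 1.2].

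The main new steps are Proposition 4.1, Proposition 6.2 and Section 7. We quote [L] from the account of it in [DF].

### 1.3. Contents

Section 2 states the facts we need about free lattices. Section 3 constructs $U$, and Section 4 proves Theorem A. Section 5 realizes $K(\mathbf w)$ inside a free lattice. Sections 6 and 7 prove the two halves of Theorem B. Section 8 gives examples and says what remains open.

## 2. Preliminaries

Joins and meets are of finite nonempty sets unless stated otherwise. An element $p$ is *join prime* if $p\le u\vee v$ implies $p\le u$ or $p\le v$; *meet prime* is dual. We often use that an embedding $\theta$ reflects the order: $\theta(u)\le\theta(v)$ implies $u\le v$.

**Theorem 2.1** ([FJN, Corollary 1.5, Theorems 1.8 and 1.21]). *The generators of a free lattice are join prime and meet prime. Every sublattice of a free lattice satisfies the following two conditions.*

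- (W) *If $u=u_1\wedge\dots\wedge u_m\le v_1\vee\dots\vee v_n=v$, then some $u_i\le v$, or $u\le v_j$ for some $j$.*
- (SD$_\wedge$) *If $a\wedge b=a\wedge c$, then $a\wedge b=a\wedge(b\vee c)$.*

**Theorem 2.2** ([FJN, Theorems 1.17–1.19]). *Every element of a free lattice has a canonical form, unique up to commutativity. If $w=w_1\vee\dots\vee w_n$ canonically, with $n>1$, then:*

- (a) *the $w_i$ form an antichain, and each is a generator or a meet in canonical form;*
- (b) *if $w_i$ is a meet, none of its canonical meetands lies below $w$;*
- (c) *whenever $w=\bigvee S$, each $w_i$ lies below a member of $S$.*

*The dual statements hold for meets.*

An element whose canonical form is not a join is join irreducible. We regard it as its own only canonical joinand, so that (c) still holds. Canonical forms do not change when further free generators are adjoined.

**Lemma 2.3.** *Let $K=\langle P\rangle$ satisfy (W), and let $\theta$ be an endomorphism of $K$. Suppose that for all $y\in P$ and $v\in K$,*
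$$\theta(y)\le\theta(v)\Rightarrow y\le v\qquad\text{and}\qquad\theta(v)\le\theta(y)\Rightarrow v\le y .$$
*Then $\theta$ is injective.*

*Proof.* We show that $\theta(u)\le\theta(v)$ implies $u\le v$, by induction on the total length of terms over $P$ for $u$ and $v$. If either term is a generator, this is the hypothesis. If $u$ is a join or $v$ is a meet, the inequality splits into shorter ones. If $u$ is a meet and $v$ is a join, then (W) gives a shorter inequality $\theta(u_i)\le\theta(v)$ or $\theta(u)\le\theta(v_j)$, and induction gives $u\le v$. ∎

## 3. The union of a chain, seen inside one link

### 3.1. The limit

**Lemma 3.1.** *Let $L$ be finitely related and $a\in L$. There is a homomorphism $h$ from $L$ to a finite lattice such that, for all $v\in L$, $a\le v$ if and only if $h(a)\le h(v)$.*

*Proof.* Let $S\subseteq L$ be the finite set of values of all subterms of the defining relations and of one term for $a$. Adjoin a new least element $0$ to $L$, and let $E$ consist of $0$ and the joins of members of $S$. Then $E$ is a finite lattice with the joins of $L\cup\{0\}$. A meet in $E$ lies below the corresponding meet in $L\cup\{0\}$, and equals it when the latter belongs to $E$.

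Send each generator of $L$ to itself if it lies in $S$, and to $0$ otherwise. By induction, each of the chosen subterms has the same value in $E$ as in $L$. So the relations hold in $E$, and we obtain a homomorphism $h\colon L\to E$ with $h(a)=a$. Induction on terms also gives $h(v)\le v$ for all $v$. Hence $h(a)\le h(v)$ implies $a\le v$. The converse is clear. ∎

Fix a nonprincipal ultrafilter on $\mathbb N$. "For almost all $i$" means for all $i$ in some member of it.

**Proposition 3.2.** *Let $K$ be finitely generated, and suppose a finitely related lattice contains a $K$-chain. Then there are a proper sublattice $U$ of $K$ and embeddings $\Theta_i\colon K\to U$, $i\in\mathbb N$, such that each $u\in U$ satisfies $\Theta_i(u)=u$ for almost all $i$.*

*Proof.* Choose isomorphisms $\varphi_i\colon K\to L_i$ onto the links, and put $L_\infty=\bigcup_iL_i$. Let $a\in L_\infty$, and take $h\colon L\to E$ from Lemma 3.1. When $a\in L_i$, the element $\varphi_i^{-1}(a)$ is the least $v\in K$ with $h(a)\le h\varphi_i(v)$, so it is determined by $h\varphi_i$. There are only finitely many homomorphisms $K\to E$. Hence $\varphi_i^{-1}(a)$ has one value $\psi(a)$ for almost all $i$.

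On each finite subset of $L_\infty$, the map $\psi$ agrees with almost all $\varphi_i^{-1}$, so it is an embedding. Put $U=\psi(L_\infty)$ and $\Theta_i=\psi\varphi_i$. If $u=\psi(a)$, then for almost all $i$ we have $\varphi_i(u)=a$, and so $\Theta_i(u)=u$. Finally, the union of a strictly ascending chain is not finitely generated, so $U\ne K$. ∎

### 3.2. Joinands of elements of the limit

In the rest of this section and in Proposition 4.1, $K$ is a finitely generated sublattice of a free lattice $F$, and $U$ and the $\Theta_i$ are as in Proposition 3.2. Define sublattices of $K$ by
$$U^+=\{v: v\le\Theta_i(v)\text{ for almost all }i\},\qquad U^-=\{v:\Theta_i(v)\le v\text{ for almost all }i\}.$$

**Lemma 3.3.** *If $\Theta_i(v)$ lies in a fixed finite set for almost all $i$, then $v\in U$. In particular $U=U^+\cap U^-$.*

*Proof.* There is $u\in U$ with $\Theta_i(v)=u=\Theta_i(u)$ for almost all $i$. Injectivity gives $v=u$. ∎

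Fix a finite generating set $P$ of $K$. We write terms over $P$ so that no join has a join as a joinand, and dually. A *shortest term* for an element is one with the fewest occurrences of generators. Given a representation $u=c_1\vee\dots\vee c_n$, call $c_j$ *essential* if it lies below a member of every finite $S\subseteq K$ with $\bigvee S=u$. A join prime $c_j$ is essential.

**Lemma 3.4.** *Suppose a shortest term for $u\in U$ is a join, and that its joinands have the values $c_1,\dots,c_n$.*

- (a) *If the $j$-th joinand is not a generator, then $c_j$ is essential and $c_j\in U$.*
- (b) *If all the $c_j$ are essential, then they all lie in $U^+$.*

*The dual statements hold for meets.*

*Proof.* Since the term is shortest, no $c_j$ can be omitted from the join.

(a) The joinand is a meet, say $c_j=\bigwedge_l c_{jl}$. No $c_{jl}$ lies below $u$, since it could then replace $c_j$ and shorten the term. By (W), $c_j$ is essential.

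Let $C$ be the set of canonical joinands of $u$ in $F$, and let $\Theta_i$ fix $u$. No $\Theta_i(c_{jl})$ lies below $\Theta_i(u)=u=\bigvee C$, so (W) gives $\Theta_i(c_j)\le c$ for some $c\in C$. Since $u=\bigvee_m\Theta_i(c_m)$, Theorem 2.2(c) gives $c\le\Theta_i(c_m)$ for some $m$. Then $c_j\le c_m$, so $m=j$ and $\Theta_i(c_j)=c$. Thus $\Theta_i(c_j)\in C$ for almost all $i$, and Lemma 3.3 applies.

(b) Say that a map $\sigma$ of $\{1,\dots,n\}$ to itself *fits* $i$ if $\Theta_i(u)=u$ and $c_j\le\Theta_i(c_{\sigma(j)})$ for all $j$. Such a map is a permutation. Indeed, $\Theta_i(u)=u\le\Theta_i(\bigvee_jc_{\sigma(j)})$ gives $u=\bigvee_jc_{\sigma(j)}$, and no joinand can be omitted. It follows that for such an $i$, the index $\sigma(j)$ is the only $l$ with $c_j\le\Theta_i(c_l)$, because changing one value of a permutation does not give a permutation.

As the $c_j$ are essential, some map fits each $i$ with $\Theta_i(u)=u$. So one map $\sigma$ fits almost all $i$. Fix such an $i$, and then such an $i'$ for which $\Theta_{i'}$ fixes all the elements $\Theta_i(c_l)\in U$. Then
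$$c_j\le\Theta_{i'}(c_{\sigma(j)})\le\Theta_{i'}\Theta_i(c_{\sigma^2(j)})=\Theta_i(c_{\sigma^2(j)}).$$
Hence $\sigma^2=\sigma$, and $\sigma$ is the identity. ∎

## 4. Lattices generated by primes

**Proposition 4.1.** *If $K$ is generated by its join prime elements, then $U^+=K$. Dually, if $K$ is generated by its meet prime elements, then $U^-=K$.*

*Proof.* By (W), a meet of join primes is join prime. So $K$ has a finite generating set $P$ that consists of join primes and is closed under meets. Suppose $P\not\subseteq U^+$.

For $p\in P$ let $Q(p)=\{p'\in P:p'>p\}$. Choose $d\in P\setminus U^+$ with $Q=Q(d)$ minimal under inclusion. Every $p\in Q$ has $Q(p)\subsetneq Q$, so $Q\subseteq U^+$. If $Q$ is nonempty, then $m=\bigwedge Q$ lies in $P\cap U^+$, so $m>d$; in that case let $\Phi=\{v\in K:v\ge m\}$. If $Q$ is empty, let $\Phi=\emptyset$. In both cases $\Phi$ is closed upward and under meets, $P\cap\Phi=Q$, and every element of $\Phi$ lies above $d$. Put $T=(P\cap U^+)\setminus Q$.

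*Claim. Every $u\in U\setminus\Phi$ lies below a join of members of $T$.*

We use induction on the length of a shortest term for $u$. If $u\in P$, then $u\in T$.

Suppose the term is a join. Its joinands lie outside $\Phi$, and they are all essential. By Lemma 3.4, each is either a generator in $T$ or an element of $U$ to which the induction hypothesis applies.

Suppose the term is a meet. Since $P$ is closed under meets, some meetand $v$ is not a generator. The meetands that are not generators lie in $U$, by Lemma 3.4(a). If one of them is outside $\Phi$, induction finishes the case, so assume they all lie in $\Phi$. Then $Q$ is nonempty and $v\ge m$. Since $u\notin\Phi$, some meetand is a generator $p\in P\setminus Q$.

Choose $p'\ge p$ maximal in $P\setminus Q$, so that $Q(p')\subseteq Q$. If $p'\notin U^+$, the minimality of $Q$ gives $Q(p')=Q$. Then $p\le p'\le m\le v$, so $v$ could be deleted from the term, which is impossible. Hence $p'\in T$, and $u\le p'$. This proves the claim.

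Since $d\notin U^+$, for almost all $i$ we have $d\not\le\Theta_i(d)$, and therefore $\Theta_i(d)\in U\setminus\Phi$. By the claim, $T$ is nonempty, and $s=\bigvee T\in U^+$ satisfies
$$\Theta_i(d)\le s\le\Theta_i(s)$$
for almost all $i$. So $d\le s$. As $d$ is join prime, $d\le p$ for some $p\in T$. But $p\ne d$ because $p\in U^+$, and $p\not>d$ because $p\notin Q$. This contradiction shows that $P\subseteq U^+$, so $U^+=K$. ∎

*Proof of Theorem A.* A $K$-chain gives a proper sublattice $U$ as in Proposition 3.2. Proposition 4.1 and Lemma 3.3 give $U=U^+\cap U^-=K$, a contradiction. ∎

*Proof of Corollary A1.* There are finitely many ordered sets of size at most $n$, up to isomorphism. So an infinite strictly ascending chain would contain a $K$-chain, where $K$ is freely generated by one finite ordered set $P$. We recall why $K$ satisfies the hypotheses of Theorem A.

In the free lattice on the underlying set of $P$, put $\hat p=\bigwedge\{q:q\ge p\text{ in }P\}$. The map $p\mapsto\hat p$ is isotone. Any isotone map $f$ from $P$ to a lattice extends to a homomorphism of the free lattice, and this sends $\hat p$ to $f(p)$. Hence the $\hat p$ generate a copy of $K$.

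For $p\in P$, extend the indicator function of $\{q:q\ge p\}$ to a homomorphism $\chi\colon K\to\{0,1\}$. Induction on terms shows that $\chi(v)=1$ implies $v\ge p$, and the converse is clear. So $p$ is join prime, and dually it is meet prime. ∎

## 5. Generators with prescribed upper bounds

### 5.1. A model inside a free lattice

Let $F=\mathbf{FL}(X\cup\{t_1,\dots,t_k\})$, and put
$$g_j=t_j\wedge w_j,\qquad P=X\cup\{g_1,\dots,g_k\},\qquad K=\langle P\rangle,\qquad o=\bigwedge X .$$
Suppose $X$ is mapped into a lattice, and $a_j$ lies below the value of $w_j$ there. The extension to $F$ with $t_j\mapsto a_j$ sends $g_j$ to $a_j$. Hence $K\cong K(\mathbf w)$.

In particular, each $\mathbf a=(a_1,\dots,a_k)\in K^k$ with $a_j\le w_j$ defines an endomorphism $\theta_{\mathbf a}$ of $K$ that fixes $\mathbf{FL}(X)$ pointwise and sends $g_j$ to $a_j$. If $a_j\le g_j$ for all $j$, then $\theta_{\mathbf a}(v)\le v$ for all $v$.

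**Lemma 5.1.**

- (a) *Every element of $P$ is meet prime in $K$, and every element of $X$ is join prime. The generator $g_j$ lies above no element of $\mathbf{FL}(X)$ and above no $g_l$ with $l\ne j$.*
- (b) *If $S\subseteq K$ and $g_j\le\bigvee S$, then $w_j\le\bigvee S$ or $g_j$ lies below a member of $S$.*
- (c) *If $b\in\mathbf{FL}(X)$ and $b\le v\vee a$, where $v,a\in K$ and $a\le g_j$, then $b\le v$.*
- (d) *The set $V_j=\{v\in K: g_j\le v\Rightarrow w_j\le v\}$ is a sublattice that contains $\mathbf{FL}(X)$ and does not contain $g_j$.*

*Proof.* (a) The endomorphism of $F$ that fixes $X$ and sends each $t_l$ to $g_l$ fixes $K$ pointwise. So for $v\in K$, we have $v\le g_j$ if and only if $v\le t_j$. Now use the primality of the free generators. In particular, $t_j$ lies above neither $o$ nor $t_l\wedge o$ for $l\ne j$.

(b) Apply (W) to $t_j\wedge w_j\le\bigvee S$. The case $t_j\le\bigvee S$ cannot occur, since $\bigvee S\le\bigvee X$.

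(c) Let $0$ be the least element of $K$ and $\theta=\theta_{(0,\dots,0)}$. Then $b=\theta(b)\le\theta(v)\vee0\le v$.

(d) Closure under meets is clear, and closure under joins follows from (b). If $g_j\le b\in\mathbf{FL}(X)$, applying $\theta_{\mathbf w}$ gives $w_j\le b$. Finally $g_j\notin V_j$ by (a). ∎

### 5.2. Lowering a subjoinand

**Lemma 5.2.** *Fix an occurrence of a subjoinand $q$, as a child of a join node, in the canonical form of $w\in\mathbf{FL}(X)$. Let $W(e)$ be the value of that term when this occurrence is replaced by $e$. There are $p,c\in\mathbf{FL}(X)$ with*
$$w\le p\vee c,\qquad w\not\le p,\qquad w\not\le c,$$
*such that for every $e\in K$ with $e<q$ there is $p'\in\langle X\cup\{e\}\rangle$ with*
$$p'\le p,\qquad W(e)\le p'\vee c,\qquad p\not\le p'\vee c,\qquad w\not\le p'\vee c .$$
*In particular $w\not\le W(e)$.*

*Proof.* Follow the path from the occurrence to the root, and write $s'$ for the value of a node $s$ after the replacement. We show inductively that $s'<s$ along the path. This holds at $q$.

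Let $s=s_1\vee\dots\vee s_n$ be a join node above the occurrence, with $s_1$ on the path. If $s_1\le s'$, then $s=s_1'\vee s_2\vee\dots\vee s_n$. By Theorem 2.2(c), $s_1$ then lies below $s_1'$ or below another $s_i$, which is false. So $s_1\not\le s'$, and $s'<s$.

Let $m$ be a meet node above the occurrence. Its child on the path is a join node $s$ as above. If $m\le s'$, then by (W) either a canonical meetand of $m$ lies below $s'<s$, or $m$ lies below some $s_i$. These contradict the duals of Theorem 2.2(a) and (b), respectively. So $m\not\le s'$, and $m'<m$.

Now let $s$ be the highest join node on the path. It is $w$ or a canonical meetand of $w$. Take $p=s_1$, $c=s_2\vee\dots\vee s_n$ and $p'=s_1'$. The assertions about $p'$ have just been proved, and $w\not\le p$ follows from Theorem 2.2. Finally, $q$ is incomparable with another element of $\mathbf{FL}(X)$, so $o<q$. Taking $e=o$ gives $w\not\le c$. ∎

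## 6. A cycle gives a chain

Let $C$ be the vertex set of a directed cycle of $\Gamma(\mathbf w)$, and write $j^+$ for the successor of $j\in C$. For each $j\in C$, choose an occurrence of a subjoinand $q_j$ of $w_j$ with $q_j<w_{j^+}$. Let $W_j,p_j,c_j$ be given by Lemma 5.2.

For $D_3$ one has $w=x\vee y$, the cycle is a loop, $q=p=y$, $c=x$ and $W(e)=x\vee e$.

### 6.1. Elements that are eventually fixed

Let $N$ be the least sublattice of $K$ that contains $X$ and contains $g_j\wedge v$ whenever $j\in C$, $v\in N$ and $g_j\not\le v$. For $j\in C$, put $I_j=\{v\in N:v\le g_j\}$. Call a tuple $\mathbf a$ *admissible* if $a_j\in I_j$ for $j\in C$ and $a_l=g_l$ for $l\notin C$. Admissible tuples are closed under coordinatewise joins.

**Lemma 6.1.** *Let $j\in C$.*

- (a) *$N\subseteq V_j$. In particular $g_j\notin N$.*
- (b) *If $v\in N$ and $w_j\not\le v$, then $g_j\wedge v\in I_j$. In particular admissible tuples exist.*
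- (c) *If $\gamma\in I_j$, $b\in\mathbf{FL}(X)$ and $w_j\not\le b$, then $\gamma\le g_j\wedge(b\vee\gamma)\in I_j$.*
- (d) *For each $v\in N$ there is an admissible $\boldsymbol\gamma$ such that $\theta_{\mathbf a}(v)=v$ for all admissible $\mathbf a\ge\boldsymbol\gamma$.*

*Proof.* (a) The elements $g_l\wedge v$ adjoined in the definition of $N$ do not lie above $g_j$, so they belong to $V_j$. Now use Lemma 5.1(d).

(b) By (a), $g_j\not\le v$. Taking $v=p_j$ shows that $I_j$ is nonempty.

(c) Lemma 5.1(c) gives $w_j\not\le b\vee\gamma$, so (b) applies.

(d) The elements of $N$ with this property form a sublattice containing $X$. Suppose $v$ has the property, $l\in C$ and $g_l\not\le v$. Replace $\gamma_l$ by $\gamma_l\vee(g_l\wedge v)$. For admissible $\mathbf a\ge\boldsymbol\gamma$ we then have $g_l\wedge v\le a_l\le g_l$, so $\theta_{\mathbf a}(g_l\wedge v)=a_l\wedge v=g_l\wedge v$. ∎

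### 6.2. Large replacements with no new relation

**Proposition 6.2.** *Above every admissible tuple $\boldsymbol\gamma$ there is an admissible tuple $\mathbf a$ such that $\theta_{\mathbf a}$ is injective.*

*Proof.* Throughout, $j$ ranges over $C$.

*The construction.* The element $g_{j^+}\wedge q_j$ lies in $N$ by Lemma 6.1(b), and strictly below $q_j$ by Lemma 5.1(a). By Lemmas 5.2 and 6.1(b), the element $g_j\wedge W_j(g_{j^+}\wedge q_j)$ lies in $I_j$. Its image under $\theta_{\mathbf w}$ is $w_j\wedge W_j(q_j)=w_j$. After joining this element to $\gamma_j$, we may therefore assume that
$$b\in\mathbf{FL}(X)\ \text{ and }\ \gamma_j\le b\quad\text{imply}\quad w_j\le b. \tag{1}$$

Define
$$\begin{aligned}
\varepsilon_j&=g_j\wedge(c_j\vee\gamma_j), & \delta_j&=g_j\wedge(p_j\vee\varepsilon_j), & u_j&=g_{j^+}\wedge(q_j\vee\delta_{j^+}),\\
e_j&=q_j\wedge(o\vee u_j), & r_j&=g_j\wedge W_j(e_j), & a_j&=\gamma_j\vee r_j,
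\end{aligned}$$
and put $a_l=g_l$ for $l\notin C$.

By Lemma 6.1(c), $\gamma_j\le\varepsilon_j\le\delta_j$ in $I_j$, and $\delta_{j^+}\le u_j\in I_{j^+}$. So $e_j\in N$ and $o\le e_j\le q_j$. If $e_j=q_j$, Lemma 5.1(c) would give $q_j\le o$, which is false. Hence $e_j<q_j$. By Lemmas 5.2 and 6.1(b), $r_j\in I_j$. Thus $\mathbf a$ is admissible and lies above $\boldsymbol\gamma$. Put $\theta=\theta_{\mathbf a}$.

*The element $\delta_j$ lies below neither $\gamma_j$ nor $r_j$.* If $\delta_j\le\gamma_j$, then $\gamma_j=\varepsilon_j=\delta_j$, and so
$$g_j\wedge(c_j\vee\gamma_j)=\gamma_j=g_j\wedge(p_j\vee\gamma_j).$$
By (SD$_\wedge$), $\gamma_j=g_j\wedge(c_j\vee p_j\vee\gamma_j)=g_j$, contrary to $g_j\notin N$.

Suppose $\delta_j\le r_j$. Lemma 5.2 with $e=e_j$ gives $p'\in N$ such that
$$\delta_j=g_j\wedge(p_j\vee\varepsilon_j)\le p'\vee c_j .$$
Each of the four cases of (W) is impossible.

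- $g_j\le p'\vee c_j$ would give $w_j\le p'\vee c_j$, because $N\subseteq V_j$.
- $p_j\vee\varepsilon_j\le p'\vee c_j$ would give $p_j\le p'\vee c_j$.
- $\delta_j\le p'$ would give $\gamma_j\le p_j$, and then $w_j\le p_j$ by (1).
- $\delta_j\le c_j$ would give $w_j\le c_j$ by (1).

*Two consequences.* We have
$$u_j\not\le a_l\ \text{ for all }l,\qquad\qquad r_j\not\le g_l\ \text{ for all }l\ne j. \tag{2}$$
For $l=j^+$, apply (W) to $g_l\wedge(q_j\vee\delta_l)\le\gamma_l\vee r_l$. Neither meetand lies below $a_l$, since $a_l<g_l$ and $q_j\not\le g_l$. The meet $u_j$ lies below neither joinand, since $\delta_l\le u_j$. For $l\ne j^+$, the meet prime element $g_l\ge a_l$ lies above neither meetand of $u_j$. Similarly, for $l\ne j$ it lies above neither meetand of $r_j$, because $W_j(e_j)\ge o$.

*The first condition of Lemma 2.3.* For $s,b\in K$, say that $s$ *forces* $b$ if, for every $v\in K$,
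$$s\le\theta(v)\quad\text{implies}\quad b\le v .$$
This relation is preserved by raising $s$ and by lowering $b$. It obeys three rules.

- (R1) Every element forces itself, and $g_j$ forces $w_j$.
- (R2) If $s_i$ forces $b_i$ for each $i$, then $\bigvee s_i$ forces $\bigvee b_i$.
- (R3) Let $s=\bigwedge s_i$, where each $s_i$ forces $b$. If $b\le g_l$ for every $l$ with $s\le a_l$, then $s$ forces $b$.

Rule (R1) holds because $\theta(v)\le v$ and $\theta(K)=\langle X\cup\{a_1,\dots,a_k\}\rangle\subseteq V_j$. Rule (R2) is immediate.

For (R3), assume $s\le\theta(v)$ and use induction on a term for $v$. If $v\in X$, meet primality gives some $s_i\le v=\theta(v)$, so $b\le v$. If $v=g_l$, then $s\le a_l$, so $b\le g_l$ by hypothesis. If $v$ is a meet, apply the induction hypothesis to each meetand. If $v$ is a join, then by (W) either some $s_i\le\theta(v)$, or $s$ lies below the image of a joinand. Both give $b\le v$.

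We now apply the rules. Both meetands of $u_j$ force $q_j$, the first because $g_{j^+}$ forces $w_{j^+}\ge q_j$. By (2) and (R3), $u_j$ forces $q_j$.

No element above $o$ lies below any $a_l$, so the proviso in (R3) is vacuous for such elements. Hence $e_j=q_j\wedge(o\vee u_j)$ forces $q_j$. Every node of the term $W_j(e_j)$, with $e_j$ regarded as a leaf, has a value above $o$. By induction up this term, each node forces the corresponding node of $W_j(q_j)$. So $W_j(e_j)$ forces $w_j$.

Both meetands of $r_j$ therefore force $g_j$, and by (2), $r_j\le a_l$ only for $l=j$. By (R3), $r_j$ forces $g_j$, and so does $a_j=\theta(g_j)$. The remaining generators are fixed by $\theta$. Thus $\theta(y)$ forces $y$ for every $y\in P$, which is the first condition.

*The second condition of Lemma 2.3.* Let $y\in P$. Since $y$ is meet prime, the map $\chi\colon K\to\{0,1\}$ with $\chi(v)=0$ exactly when $v\le y$ is a homomorphism. We have $a_j\le y$ if and only if $g_j\le y$. This follows from (1) when $y\in X$, and from (2) when $y=g_l$. So $\chi\theta$ and $\chi$ agree on $P$, and hence on $K$. If $\theta(v)\le\theta(y)$, then $\theta(v)\le y$, and therefore $v\le y$.

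By Lemma 2.3, $\theta$ is injective. ∎

### 6.3. The chain

*Proof of the first half of Theorem B.* By Lemma 6.1(d) and Proposition 6.2, we can choose admissible tuples $\mathbf a^0,\mathbf a^1,\dots$ such that each $\theta_n=\theta_{\mathbf a^n}$ is injective and $\theta_{n+1}$ fixes $a^n_j$ for all $j\in C$. Put
$$L_n=\theta_n(K)=\langle X\cup\{a_1^n,\dots,a_k^n\}\rangle\cong K .$$
Then $\theta_{n+1}$ fixes $L_n$ pointwise, so $L_n\subseteq L_{n+1}$.

If equality held, $\theta_{n+1}$ would fix $\theta_{n+1}(g_j)$ for $j\in C$. Injectivity would then give $g_j=a_j^{n+1}\in N$, contrary to Lemma 6.1(a). So the $L_n$ form a $K$-chain in $K\subseteq F$. ∎

*Proof of Corollary B1.* Take $X=\{x_1,\dots,x_{n-1}\}$, $k=1$ and $w_1=\bigvee X$. The subjoinand $x_1<w_1$ gives a loop. ∎

For $n=3$, the links are sublattices $\langle x,y,a\rangle$ of $\mathbf{FL}(\{x,y,z\})$. With $g=z\wedge(x\vee y)$, the passage from the enlarged $\gamma$ to $a$ in Proposition 6.2 reads
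$$u=g\wedge\bigl(y\vee(g\wedge(x\vee\gamma))\bigr),\qquad a=\gamma\vee\Bigl(g\wedge\bigl(x\vee(y\wedge((x\wedge y)\vee u))\bigr)\Bigr).$$

## 7. No cycle, no chain

*Proof of the second half of Theorem B.* Suppose that $\Gamma(\mathbf w)$ has no directed cycle and that a finitely related lattice contains a $K$-chain. Take $U$ and the $\Theta_i$ from Proposition 3.2. By Lemma 5.1(a) and Proposition 4.1, $U^-=K$. Hence $U^+=U$.

*Shortest terms.* Suppose $g_l$ is a joinand of a shortest term for $u$, and let $v$ be the join of the other joinands. Then $w_l\not\le u$, since otherwise Lemma 5.1(c) would give $g_l\le w_l\le v$. So $g_l$ is essential, by Lemma 5.1(b). Joinands in $X$ are essential because they are join prime. Lemma 3.4 now gives the following.

> (3) If a shortest term for $u\in U$ is a join, all its joinands lie in $U$. If it is a meet, all its meetands other than generators lie in $U$.

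*The set $X$ lies in $U$.* Let $G$ be the finite set of elements of $U$ that are meets of one or more members of $P$. By (3) and induction, every element of $U$ lies below a join of members of $G$. So $G$ is nonempty; put $H=\langle G\rangle\subseteq U$ and $s=\bigvee G$.

For almost all $i$, the greatest element $1$ of $K$ satisfies $\Theta_i(1)\le s=\Theta_i(s)$. Hence $s=1$. Each $x\in X$ therefore lies below a member of $G$. That member is $x$, since $x$ is the only generator above $x$. Thus $\mathbf{FL}(X)\subseteq H$.

*The choice of a generator.* Since $U\ne K$, the set $M=\{l:g_l\notin U\}$ is nonempty. Let $M'$ consist of those $l\in M$ for which $w_l$ is maximal in $\{w_m:m\in M\}$. As there is no cycle, some $j\in M'$ has no arrow to a member of $M'$. Let $J$ consist of $w_j$ and its subjoinands. Then
$$b\in J,\quad l\in M,\quad b\le w_l\qquad\text{imply}\qquad b=w_l. \tag{4}$$
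Otherwise $b<w_{l'}$ for some $l'\in M'$. This contradicts the maximality of $w_j$ if $b=w_j$, and gives an arrow $j\to l'$ if $b$ is a subjoinand.

By (4) with $l=j$, the canonical form of $w_j$ is not a join. So every member of $J$ is a member of $X$ or a canonical meet.

*Approximation from $H$.* Call $v\in K$ *good* if there is $v^*\in H$ with $v\le v^*$ such that every $b\in J$ below $v^*$ is below $v$. Elements of $H$ are good. If $v_1$ and $v_2$ are good, then $v_1^*\wedge v_2^*$ shows that $v_1\wedge v_2$ is good.

To see that $v_1\vee v_2$ is good, let $b\in J$ with $b\le v_1^*\vee v_2^*$. We prove $b\le v_1\vee v_2$ by induction on the canonical form of $b$. This is clear if $b$ lies below $v_1^*$ or $v_2^*$, so assume it lies below neither. Then $b\notin X$, and by (W) some canonical meetand $b'$ of $b$ lies below $v_1^*\vee v_2^*$. This $b'$ is not in $X$ either, since members of $X$ are join prime. So $b'$ is a join of members of $J$ with shorter canonical forms. By induction, $b\le b'\le v_1\vee v_2$.

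Next we show that every $u\in U$ is good, by induction on a shortest term for $u$. Generators and meets of generators that lie in $U$ belong to $H$, and joins are covered by (3). In the remaining case the term is a meet with a meetand that is not a generator. By (3),
$$u=v\wedge\bigwedge_{l\in R}g_l,$$
where $R\subseteq M$ may be empty, and $v$ is the meet of those meetands that lie in $U$. By induction $v$ is good, so we may assume that $R$ contains an index $l$.

Since the term is shortest, $g_l\not\le v$. Put $u^*=v^*\wedge w_l\in H$, so that $u\le u^*$. If some $b\in J$ lay below $u^*$, then $b=w_l$ by (4), and $b\le v$ by the choice of $v^*$. This would give $g_l\le v$. So no member of $J$ lies below $u^*$, and $u$ is good.

*The contradiction.* A member of $G$ that lies above $g_j$ is a meet of generators from $X\cup\{g_j\}$. It differs from $g_j$, because $g_j\notin U$, so it belongs to $\mathbf{FL}(X)$. Hence $G\subseteq V_j$, and so $H\subseteq V_j$.

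Choose $i$ such that $\Theta_i$ fixes $H$ pointwise and $a=\Theta_i(g_j)\le g_j$. The element $a\in U$ is good, and
$$\Theta_i(g_j)\le a^*=\Theta_i(a^*).$$
So $g_j\le a^*$, and $a^*\in V_j$ gives $w_j\le a^*$. Since $w_j\in J$, it follows that $w_j\le a\le g_j$. This contradicts Lemma 5.1(a). ∎

## 8. Remarks and questions

1. **The hypothesis of Theorem A is not necessary.** For $w=z\wedge(x\vee y)$, the subjoinands $x$ and $y$ do not lie below $w$, so there is no $K(w)$-chain in a finitely related lattice. By Lemma 5.1, the generator $g$ is join and meet irreducible, so it belongs to every generating set of $K(w)$. It is not join prime, since it lies below $x\vee y$ and below neither $x$ nor $y$. By contrast, $w=(x\vee y)\wedge(x\vee z)$ lies above its subjoinand $x$, and here there is a chain.

2. **Two relations can give a chain when neither does alone.** On four generators $x,y,z,s$, take
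$$w_1=x\wedge(s\vee(y\wedge z)),\qquad w_2=y\wedge(z\vee(x\wedge s)).$$
The graph has no loop, but $y\wedge z<w_2$ and $x\wedge s<w_1$ give a cycle of length two.

3. **The remaining lattices.** Theorem B gives an effective criterion for the lattices $K(\mathbf w)$ and their duals. We do not have one for all finitely generated sublattices of free lattices, or even for all $3$-generated ones. The class of $3$-generated lattices that DeMeo and Freese ask about contains $D_3$ and its dual, and it excludes the lattices of Theorem A. Is it decidable, given finitely many elements of a free lattice generating a sublattice $K$, whether a free lattice contains a $K$-chain?

## References

[DF] W. DeMeo and R. Freese, *No free lattice contains an infinite ascending chain of copies of $\mathbf{FL}(3)$*, arXiv:2611.18541, 2026.

[FJN] R. Freese, J. Ježek and J. B. Nation, *Free Lattices*, Mathematical Surveys and Monographs 42, American Mathematical Society, Providence, RI, 1995.

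[L] M. Lupini, *Ascending chains of sublattices in free lattices*, preprint, Zenodo, 2026, doi:10.5281/zenodo.23477016.

[M] J. C. C. McKinsey, *The decision problem for some classes of sentences without quantifiers*, J. Symbolic Logic **8** (1943), 61–76.
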